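\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\n}{\bm n}
\newcommand{\bb}{\bm b}
\newcommand{\q}{\bm q}
\newcommand{\x}{\bm x}
\newcommand{\vv}{\bm v}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{DIVERGENT MODES OF THE 3-DIMENSIONAL 2-BODY PROBLEM IN THE EXACT ACTION-AT-A-DISTANCE ELECTRODYNAMICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circular orbits of two charges in the action-at-a-distance electrodynamics have exponentially growing linear modes. Nikitin and De Luca left open whether these exist in the exact theory. We treat the question by two methods. The first is a convergent series, valid for all masses and speeds, which turns every such mode into an exact solution with an infinite past. The second is an estimate of the advanced force at low energy. It shows that solutions generated by a fixed number of modes of not too high frequency cannot be continued to all times. Any other divergent solution can be so continued only if it reaches a Lorentz factor of at least the order of $(c/v)^4$.
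\end{abstract}

\section{Action-at-a-distance electrodynamics}

This paper concerns two opposite point charges moving in three dimensions under the electrodynamics of Wheeler and Feynman \cite{WF}, abbreviated 3D WF. With $c=1$ and signature $(+,-,-,-)$, the world lines $z_i=(t,\x_i)$ are stationary points of
\[
S=-\sum_i m_i\int ds_i-e_1e_2\iint\delta\big((z_1-z_2)^2\big)\,dz_1\cdot dz_2 .
\]
Each charge feels half the retarded and half the advanced field of the other. Its acceleration therefore depends on a past and a future acceleration, at times which themselves depend on the motion.

The following is known about the solutions. For repelling charges on a line, Driver \cite{Driver} proved existence and uniqueness of symmetric motions at large separation. General existence on the line is due to Bauer, see \cite{BDDH}. In three dimensions there is an existence theorem for extended charges on finite time intervals \cite{BDD}. There is also a persistence theorem for hyperbolic solutions of ordinary differential equations under small functional perturbations \cite{GLY}. Deckert, D\"urr and Vona \cite{DDV} continued solutions step by step in a model with delayed Coulomb fields, for as long as speeds and distances obey prescribed bounds. The circular orbits of Sch\"onberg and Schild \cite{Schild} remain the standard explicit bound solutions \cite{Khalaf}.

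Andersen and von Baeyer \cite{AvB} linearized the equations about these orbits and found infinitely many growing modes. De Luca \cite{DL} studied those normal to the orbital plane at low speed. Such modes have no Coulombian counterpart. Nikitin and De Luca \cite{ND} built two integrators, one for $v\lesssim0.02$ and one observed to converge up to $v=0.98$. Neither produced a divergent solution of the unforced equations, and the conclusion of \cite{ND} states the existence of these modes in the full theory as an open question.

The answer depends on whether a solution has to exist for all future times. In section 2.1 we write the equations as an explicit system for the advanced point. In section 2.2 we solve this system by a series which starts from any divergent mode, at any speed below that of light. In section 2.3 we bound the effect of the advanced force with no bound on the acceleration of its source, which obstructs continuation at low energy. The theorems are stated in section 3. Appendix A derives the forces and locates the characteristic roots. Appendix B proves convergence of the series, and Appendix C contains the low-energy proofs. No numerical computation is used.

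\section{Analytical methods}

\subsection{An explicit system for the advanced point}

World lines are timelike, disjoint and of class $C^2$, with four-velocities $u_i=\gamma_i(1,\vv_i)$. Bold letters denote 3-vectors, $\{i,j\}=\{1,2\}$, and $g=-e_1e_2/2>0$.

A \emph{rung} is a pair of points $z_i,z_j$ such that $R=z_j-z_i$ is null and future directed. It starts at $z_i$ and ends at $z_j$. We write $R=rk$, $k=(1,\n)$, $w=1/r$. If both ends depend on a common parameter, then $\rho:=R\cdot\dot z_i=R\cdot\dot z_j$. The vectors
\[
A=\dot z_j/\rho,\qquad B=\dot z_i/\rho
\]
are independent of the parameter, and $\dot R=\rho(A-B)$. The advanced force on $z_i$ and the retarded force on $z_j$, per unit parameter, are (Appendix A)
\begin{equation}\label{force}
\begin{aligned}
f_i^+&=g\big(Y^+-(B\cdot Y^+)R\big),& Y^+&=\dot A-\rho(A\cdot B)A,\\
f_j^-&=g\big(Y^--(A\cdot Y^-)R\big),& Y^-&=\dot B+\rho(A\cdot B)B.
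\end{aligned}
\end{equation}
Adding them gives the familiar balance of momentum \cite{WF,Schild,ND},
\begin{equation}\label{balance}
f_i^++f_j^-=g\dot Q,\qquad Q=A+B-(A\cdot B)R .
\end{equation}
The equation of motion at a point is $m_i\dot u_i=f_i^++f_i^-$, with the forces taken from the rungs which start and end there. We call a solution \emph{complete} if it is defined for all $t\in\mathbb R$, and both rungs exist and the equation holds at every point.

Consider the particle at the start of a rung, and drop its index. For a four-vector $V$, let $V_\parallel$ and $\bm V_\perp$ be its spatial components along and across $\n$. Put
\[
p=k\cdot u,\qquad \bb=\bm u_\perp/p,\qquad \beta=u_\parallel/p=\tfrac12(p^{-2}-1+|\bb|^2).
\]
A prime denotes $d/d\varphi$, where $d\varphi=k\cdot dz$, and $D$ denotes this derivative followed by projection across $\n$. With forces per unit $\varphi$,
\begin{align}
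h&:=A^2=w^2p^{-2}-2w\,\bb\cdot\n'-|\n'|^2-2w',\label{h}\\
k\cdot f^+&=-gh,\label{long}\\
\bm f^+_\perp&=g\Big[D(\n'+w\bb)+\big(w(\beta-p^{-2})+\bb\cdot\n'\big)\n'
-\tfrac12\big(h+w^2p^{-2}+|\n'|^2\big)\bb\Big].\label{trans}
\end{align}
For a particle at rest this is the advanced version of the Heaviside--Feynman formula \cite{Feynman}.

Since $f^+$ and $mu'-f^-$ are orthogonal to $u$, they are equal as soon as their components (\ref{long}) and (\ref{trans}) agree. Equations (\ref{h}) and (\ref{long}) give $w'$, and then (\ref{trans}) gives $D\n'$. Thus, in any parameter, the equation of motion is an explicit first-order system for $(w,\n,\dot\n)\in\mathbb R\times TS^2$. Its right side is analytic in these variables and in $\dot z$, $\ddot z$ and $(m\dot u-f^-)/g$. In particular, \emph{the past of a solution determines its continuation}, one rung at a time.

\smallskip\noindent\emph{Note:} solving for the most advanced variables was proposed in \cite{MQS}. Equation (\ref{long}) is the constraint found in Appendix B of \cite{ND}, where a change of variables resolving it is mentioned but not written out.

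\subsection{Series scheme (any energy)}

Fix a circular orbit $\bar z_i$ with speeds $v_1,v_2\in(0,1)$. We choose units in which the reduced mass and the length $r$ of its rungs equal 1. The angular frequency is then the retardation angle $\theta\in(0,2)$, given by
\begin{equation}\label{theta}
\theta^2=v_1^2+v_2^2+2v_1v_2\cos\theta .
\end{equation}
Let $U(\alpha)$ be the rotation by $\alpha$ about the axis of the orbit. Linearize the equations with $\x_i(t)-\bar\x_i(t)=U(\theta t)\bm\psi_i(t)$. A \emph{divergent mode} is a nonzero real solution $\psi=(\bm\psi_1,\bm\psi_2)$ which is a finite sum of polynomials times $e^{\lambda t}$ with $\re\lambda>0$. Superpositions are thus included. The \emph{order} of $\psi$ is the least degree of a nonzero polynomial in $d/dt$ which annihilates it. A single oscillating mode has order 2.

We use the light ladder parametrization \cite{KNU}, in which $z_j(\tau-1),z_i(\tau)$ form a rung, and put $z_i(\tau)=\bar z_i(\tau)+U(\theta\tau)\xi_i(\tau)$. Let $W_i(\tau)\in\mathbb R^5$ be analytic local coordinates for $(w,\n,\dot\n)$ on this rung, taken in the rotating frame and vanishing on the circular orbit. By section 2.1, near that orbit 3D WF is the system
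\begin{equation}\label{sys}
\xi_i(\tau)=U(-\theta)\xi_j(\tau-1)+G_i(W_i(\tau)),\qquad
\dot W_i(\tau)=F_i\big(W_i(\tau),\Xi_i(\tau)\big).
\end{equation}
Here $\Xi_i(\tau)$ lists $\xi_j(\tau-1)$, $\xi_i(\tau-2)$ and their first two derivatives. The functions $F_i,G_i$ are analytic near 0 and vanish there. They do not depend on $\tau$, by the helical symmetry of the orbit.

Write (\ref{sys}) as $\mathcal LX=\mathcal N(X)$, where $X=(\xi,W)$, $\mathcal L$ is linear and $\mathcal N$ is at least quadratic. The scheme has three steps.

\smallskip
\noindent S1. Express a divergent mode $\psi$ in the ladder parameter. This gives $X_1$ with $\mathcal LX_1=0$.

\noindent S2. For $n\ge2$ solve
\[
\mathcal LX_n=\text{coefficient of $\varepsilon^n$ in }\mathcal N(\varepsilon X_1+\dots+\varepsilon^{n-1}X_{n-1})
\]
by an exponential polynomial whose exponents are sums of $n$ exponents of $\psi$. This is a finite problem of linear algebra, solvable also at resonances (Appendix B).

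\noindent S3. Put $X=\sum_{n\ge1}X_n$. We call this the solution \emph{generated} by $\psi$.

\smallskip\noindent\emph{Note:} the derivatives in $\Xi$ are what made forward integration on a grid unstable in \cite{ND}. They do no harm to the series, because on a term $e^{n\lambda\tau}$ the delay supplies a factor $e^{-n\lambda}$ which outweighs any power of $n$.

\subsection{A priori estimate (low energy)}

The advanced source is timelike and at a finite distance, which means $h>0$ and $w>0$. Integration of (\ref{h}) then limits $\int(h+|\n'|^2)\,d\varphi$, however violently the source accelerates. This leads to the following statement, proved in Appendix C.

\medskip\noindent\textbf{Lemma.} \emph{There are $\delta_0,C>0$, depending only on $m$, with the following property. Let $g\le\delta\le\delta_0$. Let a particle obey its equation of motion for $T\le t\le T'\le T+4$, with $r\ge1/4$ on the rungs which start there. Suppose that $|\vv|\le\delta$ and $g|\n'|\le\delta$ at $t=T$, and that the retarded impulse $J(t)=\int_T^tf^-$ satisfies $|J|\le\delta$. Suppose also that}
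\[
\text{(i) }h\le\delta^2/g^4\text{ on }[T,T'],\qquad\text{or}\qquad
\text{(ii) }|\vv|\le1/2\text{ on }[T,T'].
\]
\emph{Then $|p-1|+|\x(t)-\x(T)|\le C\delta$ on $[T,T']$.}

\section{Results}

The masses are arbitrary. In the low-energy statements they are held fixed, and the constants may depend on their ratio.

\paragraph{Any energy: the divergent modes exist.}\mbox{}

\medskip\noindent\textbf{Theorem 1.} \emph{For every circular orbit of 3D WF:}

(a) \emph{There are infinitely many independent divergent modes normal to the orbital plane.}

(b) \emph{For every divergent mode there is $T$ such that the series $\sum X_n$ converges uniformly on $\tau\le T$, with terms $O(2^{-n})$, and so does each differentiated series. The sum gives real-analytic timelike world lines. They solve the unforced equations on a past half-line and tend exponentially to the circular orbit, with all derivatives, as $t\to-\infty$.}

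(c) \emph{Different modes generate different pairs of world lines, and none generates the circular orbit.}

\medskip
So every circular orbit is unstable in the exact equations, with an infinite-dimensional family of solutions leaving it. An early segment of such a solution is as close to the orbit as we wish, in any $C^l$ norm, and it determines the later departure. The solutions generated by the modes in (a) are not planar, in contrast with the low-energy orbits observed in \cite{ND}.

\paragraph{Low energy: obstruction to continuation.}
As $\theta\to0$ we have $\theta\sim v_1+v_2$, and the classical radius is $r_0=2g\sim\theta^2$. In Appendix A we show that for small $\theta$ every characteristic root with positive real part satisfies
\begin{equation}\label{gap}
\re\lambda\ge2\ln(1/\theta)-C .
\end{equation}
We also show that for each integer $l$ there is a root at distance at most $C$ from $2\ln(1/\theta)+i\pi l$. By (\ref{gap}), all the solutions of Theorem 1 have the property
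\begin{equation}\label{past}
\frac{d^l}{dt^l}(\x_i-\bar\x_i)=O(e^{t})\quad\text{as }t\to-\infty,\qquad l=0,1,2 .
\end{equation}
The next theorem covers every solution with this property, analytic or not. It assumes no bound on later speeds, accelerations or distances.

\medskip\noindent\textbf{Theorem 2.} \emph{There are $\theta_0,C>0$ such that for $\theta<\theta_0$ the following holds. If a complete solution satisfies (\ref{past}) and is not the circular orbit, then:}

(a) \emph{at the end of some rung, $R\cdot u_j<C\theta^4$ and $\gamma_j>\theta^{-4}/C$;}

(b) \emph{until one of the speeds first reaches $1/2$, both particles satisfy $|\x_i(t)-\bar\x_i(t)|\le C\theta$.}

\medskip
The number $R\cdot u_j$ is the retarded distance to the other charge in the rest frame of charge $j$. The bound in (a) is of order $\theta^2r_0$. Hence, among complete solutions for which this distance never falls below the classical radius, a slow circular orbit is the only one with the past (\ref{past}).

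For modes of bounded order and moderate frequency, part (b) rules out the remaining possibility.

\medskip\noindent\textbf{Theorem 3.} \emph{For each $M$ there is $\theta_M>0$ such that for $\theta<\theta_M$ the following holds. Let $\psi$ be a divergent mode of order $M$ whose exponents satisfy $|\lambda|\le\theta^{-1/(2M+4)}$. Then the solution generated by $\psi$ is not part of any complete solution.}

\medskip
The number of roots in this range tends to infinity as $\theta\to0$. Theorem 3 also gives analytic initial segments, arbitrarily close to a slow circular orbit and compatible with the equations to all orders, which cannot be continued to all times. Section 2.1 of \cite{ND} anticipated such a failure on the basis of Driver's one-dimensional theorem.

\paragraph{Conclusion.}
Every divergent mode of every circular orbit belongs to an exact solution of 3D WF with an infinite past, and a convergent algorithm produces it. At low energy these solutions have no complete continuation in the cases of Theorem 3. In all other cases a complete continuation requires the extreme event of Theorem 2(a). We have not excluded that event in general, and we have not decided whether complete divergent solutions exist at high energy.

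\section*{Appendix A: forces and characteristic roots}

\noindent1. Regard $A$ as a function of the field point $z_i$, so that $e_jA$ is the advanced Li\'enard--Wiechert potential. The gradient of the source parameter is $R_\mu/\rho$. Hence $\partial_\mu A_\nu=A_\mu A_\nu+R_\mu V_\nu$ for some vector $V$. Contraction with $\dot z_i^\mu$ gives $\rho V=Y^+$. The force $-g(R_\mu V_\nu-R_\nu V_\mu)\dot z_i^\nu$ is therefore $f_i^+$ of (\ref{force}). Time reversal gives $f_j^-$.

In the parameter $\varphi$ we have $\rho=r$, $B=wu/p$ and $A-B=wr'k+(0,\n')$. Consequently
\[
(A-B)^2=-|\n'|^2,\qquad \bm A_\perp=\n'+w\bb,\qquad A_\parallel=w(\beta+r'),
\]
\[
A\cdot B=w^2(p^{-2}+r')-w\,\bb\cdot\n'=\tfrac12(h+w^2p^{-2}+|\n'|^2).
\]
The last equality is polarization, and it gives (\ref{h}). From $R\cdot A=1$ we get $R\cdot Y^+=-\rho A^2$, which is (\ref{long}). For any four-vector $V$,
\begin{equation}\label{rules}
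(k\cdot V)'=k\cdot V'-\n'\cdot\bm V_\perp,\qquad D\bm V_\perp=(\bm V')_\perp-V_\parallel\n' .
\end{equation}
Thus $\bm Y^+_\perp=D\bm A_\perp+A_\parallel\n'-r(A\cdot B)\bm A_\perp$, which is (\ref{trans}).

\medskip\noindent2. \emph{Proof of Theorem 1(a).} A sign error in \cite{AvB} is reported in \cite{ND}, so we derive what we need directly. Put
\[
\nu=1+v_1v_2\cos\theta,\qquad \sigma=v_1v_2\sin\theta .
\]
On the circular orbit, parametrized by time, $\rho=1+\sigma/\theta$, $A\cdot B=\nu/\rho^2$ and $B\cdot\dot A=-\theta\sigma/\rho^2$. Define
\[
\kappa=\nu/\rho,\qquad\chi=\kappa^2+\theta\sigma/\rho,\qquad\mu_i=m_i\gamma_i\rho/(2g).
\]
Displacements $\zeta_i$ along the axis decouple at first order, by reflection symmetry. By (\ref{force}), the axial advanced force is $(g/\rho)[\ddot\zeta_j-\kappa\dot\zeta_j+\chi(\zeta_j-\zeta_i)]$, with $\zeta_j$ evaluated at $t+1$. Adding its time reverse, we find for $\zeta\propto e^{\lambda t}$
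\begin{equation}\label{char}
(\mu_i\lambda^2+\chi)\zeta_i=\big[(\lambda^2+\chi)\cosh\lambda-\kappa\lambda\sinh\lambda\big]\zeta_j .
\end{equation}

We claim that $\mu_1\mu_2>1$. Tilting the orbit gives the solution $\lambda=i\theta$, $(\zeta_1,\zeta_2)=(v_1,-v_2)$. Therefore
\begin{equation}\label{mu}
\theta^2\mu_i=\chi+\tilde\chi\,v_j/v_i,\qquad \tilde\chi=(\chi-\theta^2)\cos\theta+\kappa\theta\sin\theta .
\end{equation}
We have $\rho^2(\chi-\theta^2)=\nu^2-\theta^2\rho$ and $\nu\tan\frac\theta2-\sigma=(1-v_1v_2)\tan\frac\theta2>0$. Using $\theta\rho=\theta+\sigma$ and (\ref{theta}), we obtain
\[
\frac{\rho^2(\chi+\tilde\chi-\theta^2)}{1+\cos\theta}
=\nu^2+\theta\rho\Big(\nu\tan\frac\theta2-\theta\Big)
>\nu^2+\sigma^2-\theta^2=(1-v_1^2)(1-v_2^2)>0 .
\]
If $\chi\le\theta^2$, this gives $\tilde\chi>0$. If $\chi>\theta^2$, then $\nu>\theta$, which forces $\theta<\pi/2$, and again $\tilde\chi>0$. By (\ref{mu}), $\theta^4\mu_1\mu_2\ge(\chi+\tilde\chi)^2>\theta^4$, as claimed.

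In a vertical strip the determinant of (\ref{char}), divided by $\lambda^4$, is $\mu_1\mu_2-\cosh^2\lambda+O(1/|\lambda|)$. The leading part has the simple zeros
\[
\lambda_l=\operatorname{arccosh}\sqrt{\mu_1\mu_2}+i\pi l ,
\]
whose real part is positive. Rouch\'e's theorem gives a root $\lambda_l+o(1)$ for all large $|l|$. \hfill$\square$

\medskip\noindent3. \emph{Roots at low energy.} As $\theta\to0$ we have $\kappa,\chi,\tilde\chi\to1$. Then (\ref{mu}) gives $m_iv_i\sim2g/\theta$, whence $2g\sim\theta^2$ and $\re\lambda_l=2\ln(1/\theta)+O(1)$. On the circle $|\lambda-\lambda_l|=1$, the determinant divided by $\mu_1\mu_2\lambda^4$ is $1-e^{2(\lambda-\lambda_l)}+o(1)$, uniformly in $l$. So each of these circles encloses a root.

To prove (\ref{gap}), consider all six components. The acceleration is $g$ times a smooth function of the present position and velocity and of the delayed and advanced positions, velocities and accelerations. Hence the characteristic matrix is
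\[
\mathcal D(\lambda)=(\lambda+\theta\mathcal J)^2-gK(\lambda),\qquad \|K(\lambda)\|\le C(1+|\lambda|^2)e^{|\re\lambda|},
\]
where $\mathcal J$ generates $U$. A root with $|\lambda|\ge2\theta$ and $\re\lambda\ge0$ thus satisfies $|\lambda|^2\le C\theta^2(1+|\lambda|^2)e^{\re\lambda}$. For $|\lambda|\ge1$ this is (\ref{gap}). For $|\lambda|\le1$ it implies $|\lambda|\le C\theta$.

It remains to show that the roots of size $O(\theta)$ are imaginary. The matrix $\theta^{-2}\mathcal D(\theta s)$ converges locally uniformly to that of the circular Kepler motion. Its determinant is $s^4(s^2+1)^4$, since the centre of mass and the relative motion each contribute $s^2(s^2+1)^2$. So the small roots form three clusters of four, near $0$ and $\pm i\theta$.

The multiplicity of a root equals the number of independent solutions of the form polynomial times $e^{\lambda t}$. Translation and boost along the axis, and rotation about it, give three such solutions at $0$. Translations and boosts in the plane, and tilts, give three at each of $\pm i\theta$. Time reversal combined with a reflection preserves the orbit, and the equations are real. Hence each cluster is invariant under $\lambda\mapsto-\bar\lambda$, and its fourth root is imaginary too.

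\section*{Appendix B: convergence of the series}

\noindent1. \emph{Steps S1 and S2.} Given $\psi$, add to $(0,\bm\psi_i)$ the tangential variation $s_i(\tau)U(-\theta\tau)\dot{\bar z}_i$. By reparametrization invariance the linearized equations still hold. The linearized light-cone condition prescribes $s_i(\tau)-s_j(\tau-1)$ as a linear combination of $\bm\psi_i(\tau)$ and $\bm\psi_j(\tau-1)$ with constant coefficients. Summing over the shifts $\tau,\tau-1,\dots$ solves it by an exponential polynomial with the same exponents. This defines the $\xi$-part of $X_1$. Its $W$-part comes from linearizing $(w,\n,\dot\n)$.

For real $\lambda\to+\infty$, the matrix of $\mathcal L$ on $e^{\lambda\tau}$ is block triangular up to $O(\lambda^2e^{-\lambda})$, with diagonal blocks $1$ and $\lambda-\partial_WF$. So its determinant is not identically zero. A nonzero entire function of $d/d\tau$ maps the polynomials times $e^{\lambda\tau}$ onto themselves. Using the adjugate matrix, we see that $\mathcal L$ does so too. For each $\lambda$ we fix a linear right inverse, compatible with complex conjugation. This defines real terms $X_n$.

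\medskip\noindent2. \emph{Proof of Theorem 1(b).} Choose $\eta>0$ and $0<a\le1$ such that $\re\lambda-a|\im\lambda|>\eta$ for all exponents of $\psi$. For $T\le0$ consider the complex wedge
\[
S_T=\{\tau:\ |\im\tau|<a(T-\re\tau)\}.
\]
On $S_0$, each $X_n$ and its derivatives are $O(e^{n\eta\re\tau})$. Put $X^N=\sum_{n<N}\varepsilon^nX_n$. Its residual in (\ref{sys}) is holomorphic and uniformly bounded for $|\varepsilon|<c_Ne^{-\eta\re\tau}$, and it vanishes to order $N$ in $\varepsilon$. By the Schwarz lemma it is $O(|\varepsilon|^Ne^{N\eta\re\tau})$.

We seek $X=X^N+Z$, with $Z$ in the Banach space of holomorphic functions on $S_T\times\{|\varepsilon|<2\}$ with norm
\[
\|Z\|=\sup|\varepsilon|^{-N}e^{-N\eta\re\tau}|Z| .
\]
Here $|Z|$ is the largest of the Hermitian norms of its four blocks. Define a map $X\mapsto\hat X$ by
\[
\hat W_i(\tau)=\int_{-\infty}^\tau F_i(W_i,\Xi_i),\qquad
\hat\xi_i(\tau)=U(-\theta)\xi_j(\tau-1)+G_i(\hat W_i(\tau)),
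\]
where the integral runs along a horizontal ray.

Integration multiplies the norm by at most $1/(N\eta)$. For $\tau\in S_T$, the discs of radius $a/2$ about $\tau-1$ and $\tau-2$ lie in $S_T$. Cauchy's estimate therefore bounds the contribution of $Z$ to $\Xi$ by
\begin{equation}\label{cauchy}
\|\Xi[Z]\|\le Ca^{-2}e^{-N\eta(1-a/2)}\|Z\| .
\end{equation}
As long as the arguments of $F$ and $G$ stay in a fixed small ball, the map has Lipschitz constant at most
\[
\frac{C}{N\eta}\big(1+a^{-2}e^{-N\eta/2}\big)+e^{-N\eta},
\]
with $C$ independent of $N$ and $T$. Fix $N$ so that this is at most $1/2$.

By the bound on the residual, the map moves $X^N$ by at most a constant $C_N$ independent of $T$. Take $T$ so negative that all arguments stay in the fixed ball when $\|Z\|\le2C_N$. The map is then a contraction of this set, and its fixed point solves (\ref{sys}).

The Taylor coefficients of the fixed point in $\varepsilon$ obey the recursion S2. For $n\ge N$ they are $O(e^{N\eta\re\tau})$, as are the $X_n$. The same contraction estimate, applied to the linear equations, shows that $\mathcal L$ has no kernel in this class. By induction the coefficients equal $X_n$.

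Now set $\varepsilon=1$. Cauchy's estimates give terms $O(2^{-n})$ on $S_T$, and the same for each derivative on real $\tau\le T-1$. The sum and its derivatives are $O(e^{\eta\tau})$, where $\eta$ may be any positive number below all $\re\lambda$. After decreasing $T$, the world lines are timelike, and by section 2.1 they solve 3D WF. \hfill$\square$

\medskip\noindent3. \emph{Proof of Theorem 1(c).} Let $\psi\ne\tilde\psi$, allowing $\tilde\psi=0$. Let $\alpha$ be the least real part of an exponent in $X_1-\tilde X_1$. Each $X_n$ is an $n$-linear expression in $X_1$ in which exponents add. So for $n\ge2$ all exponents of $X_n-\tilde X_n$ have real part above $\alpha$. Taking $N\eta>\alpha$ above, we get
\[
X-\tilde X=X_1-\tilde X_1+O(e^{\alpha'\tau}),\qquad\alpha'>\alpha .
\]
Hence $X\ne\tilde X$. Two ladder parametrizations of the same world lines differ by a periodic shift of $\tau$, which vanishes if it tends to zero in the past. Thus the world lines differ. \hfill$\square$

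\section*{Appendix C: estimates at low energy}

\noindent1. \emph{Proof of the Lemma.} Since $d\varphi\le2\,dt$, the $\varphi$-interval has length at most 8. Put
\[
m_*=mp-gw,\qquad \q=m_*\bb-g\n',\qquad P=mp-k\cdot J,\qquad \bm y=\q-\bm J_\perp .
\]
Expansion of $|\q|^2$ verifies the identity
\[
-\frac{m_*}2|\bb|^2\n'+g(\bb\cdot\n')\n'-\frac g2|\n'|^2\bb
=-\frac{|\q|^2\n'+g|\n'|^2\q}{2m_*}.
\]
It removes the terms cubic in $\n'$ from the equation of motion. Indeed, $(mu-J)'=f^+$, together with (\ref{long}), (\ref{trans}) and (\ref{rules}), now gives
\begin{equation}\label{Py}
\begin{aligned}
P'&=-gh-\n'\cdot(mp\,\bb-\bm J_\perp),\\
D\bm y&=\Big[J_\parallel-\frac{m_*}2(p^{-2}-1)-\frac{gw}{p^2}-\frac{|\q|^2}{2m_*}\Big]\n'
-\frac{g|\n'|^2}{2m_*}\q-\frac g2\Big(h+\frac{w^2}{p^2}\Big)\bb .
\end{aligned}
\end{equation}

Work on the largest initial interval on which $|p-1|\le1/2$ and $|\q|\le1$. There $m_*\ge m/4$ and $|\bb|\le C(|\q|+g|\n'|)$. By (\ref{h}),
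\[
h+|\n'|^2\le C+C|\n'|+Cg|\n'|^2-2w' .
\]
Since $0<w\le4$, $h>0$ and $g$ is small, integration gives
\begin{equation}\label{budget}
\int(h+|\n'|^2)\,d\varphi\le C .
\end{equation}
It follows that $g\int h|\bb|\le C\delta$. In case (ii) this holds because $|\bb|\le1$. In case (i) it holds because
\[
g^2\int h|\n'|\le g^2\sup\sqrt h\,\Big(\int h\Big)^{1/2}\Big(\int|\n'|^2\Big)^{1/2}\le C\delta .
\]

Let $E=|P-m|+|\bm y|$. Initially $E\le C\delta$, and always $|p-1|+|\q|\le C(E+\delta)$. From (\ref{Py}), almost everywhere,
\[
E'\le C(|\n'|+g|\n'|^2)(E+\delta)+Cg(1+h+|\n'|^2+h|\bb|).
\]
Gronwall's inequality and (\ref{budget}) give $E\le C\delta$. For small $\delta_0$ the interval is therefore all of $[T,T']$. Finally $\x'=\bb+\beta\n$, and
\[
\int(|\bb|+|\beta|)\le C\int(\delta+g|\n'|+g^2|\n'|^2)\le C\delta .\qquad\square
\]

\medskip\noindent2. \emph{Proof of Theorem 2: the past.} Let $v_*>0$ be a small constant, fixed below. We say that $H(T)$ holds if every rung starting at a time $t\le T$ satisfies
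\[
1/4\le r\le4,\qquad A^0\le10^6,\qquad|\vv|\le v_*\ \text{at its start}.
\]
By (\ref{past}), for small $\theta$ this holds when $T$ is sufficiently negative. Assume $H(T)$. The constants below do not depend on $T$, $\theta$ or $v_*$.

Let $\Delta$ denote the difference from the circular orbit at equal time. Let $\Gamma_i^+(t)$ and $\Gamma_i^-(t)$ be the triples $(R,A,B)$ of the rungs which start and end, respectively, on particle $i$ at time $t$. With forces per unit time, put
\[
I_i^\pm(t)=\int_{-\infty}^t\Delta f_i^\pm,\qquad
\|\cdot\|=\max_i\sup_{t\le T}e^{T-t}|\cdot|,\qquad \mathcal V=\|\Delta\vv\| .
\]
All the norms below are finite by (\ref{past}), and $\|\Delta\x\|\le\mathcal V$.

First we compare rungs. Suppose that both ends of a rung lie at times $t,t+r\le T$. The function $s\mapsto s-t-|\bar\x_j(s)-\bar\x_i(t)|$ vanishes at $t+1$ and has slope at least $1/2$. Hence $|r-1|\le2(|\Delta\x_i(t)|+|\Delta\x_j(t+r)|)$. Since the circular orbit is smooth, this gives $|\Delta\Gamma^\pm|\le C\mathcal Ve^{t-T}$ for that rung. Any other rung starting at $t\le T$ has $t>T-4$, and its data are bounded by $H(T)$. Thus
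\[
\|\Delta\Gamma^\pm\|\le C(\mathcal V+1).
\]

Next we bound the impulses by their time components. By (\ref{force}), each force satisfies
\[
\bm f-\n f^0=g\,(d\bm\Phi_1/dt+\bm\Phi_2).
\]
Here $\bm\Phi_1$, $\bm\Phi_2$ and $d\n/dt$ are bounded Lipschitz functions of $\Gamma^\pm$, because $\dot R=\rho(A-B)$, with $\rho=1/B^0$ for $f^+$ and $\rho=1/A^0$ for $f^-$. Subtract the same identity for the circular orbit, whose forces $\bar f$ are $O(g)$, and integrate by parts:
\[
\bm I=\n I^0-\int\frac{d\n}{dt}I^0+\int\bar f^0\Delta\n+g\,\Delta\bm\Phi_1+g\int\Delta\bm\Phi_2 .
\]
It follows that
\begin{equation}\label{I}
\|I^\pm\|\le C\|(I^\pm)^0\|+Cg(\mathcal V+1).
\end{equation}

The time components are controlled by conservation of energy. Integrating (\ref{balance}) for both solutions, we find for every rung starting at $t\le T$
\begin{equation}\label{II}
|I_i^+(t)+I_j^-(t+r)|\le Cg|\Delta\Gamma_i^+(t)| .
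\end{equation}
Since $r\ge1/4$, this implies
\[
\|(I^-)^0\|\le e^{-1/4}\|(I^+)^0\|+Cg(\mathcal V+1).
\]
The equation of motion reads $I_i^++I_i^-=m_i\Delta u_i$, and $|\Delta u_i^0|\le Cv_*|\Delta\vv_i|$. Therefore $\|(I^\pm)^0\|\le Cv_*\mathcal V+Cg(\mathcal V+1)$. With (\ref{I}) and $|\Delta\vv|\le|\Delta\bm u|$, we obtain
\[
\mathcal V+\|I^\pm\|\le Cv_*\mathcal V+Cg(\mathcal V+1).
\]
Fix $v_*$ small and then take $\theta$ small. We conclude that
\begin{equation}\label{small}
\mathcal V+\|I^\pm\|\le Cg .
\end{equation}

If $H(T)$ held for all $T$, the bound $|\Delta\vv(t)|\le Cge^{t-T}$ would make the solution circular. Hence there is a largest $T$ for which $H(T)$ holds. We fix this $T$.

\medskip\noindent3. \emph{Proof of Theorem 2: the last rung.} Let $T_j\le T+4$ be the time at which the rung from $z_i(T)$ ends on particle $j$. By (\ref{II}) and (\ref{small}), the retarded impulse on particle $j$ is $O(g)$ throughout $[T,T_j]$. At time $T$ the speeds are $O(\theta)$, the separation is $1+O(\theta)$, and $|\n'|^2=-(A-B)^2\le C$.

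Let $T^*\le\infty$ be the first time after $T$ at which $|\x_1-\x_2|=1/2$. Rungs starting in $[T,T^*]$ have $r\ge1/4$. So, for $C\theta\le\delta\le\delta_0$ and $T<S\le T^*$, all hypotheses of the Lemma other than (i) or (ii) hold for particle $j$ on $[T,\min(T_j,S)]$.

\smallskip\noindent\emph{Claim.} If $\delta$ is small and (i) or (ii) holds on both intervals, then $S\le\max_jT_j$, and both particles move by at most $C\delta$ during $[T,S]$. In particular $S<T^*$.

\smallskip
Suppose first that $S>\max_jT_j$. By the Lemma, $r=T_j-T=1+O(\delta)$. Let $\n_0$ and $\n_1$ be the directions of the rungs which end and start on particle $j$ at time $T_j$, and let $r_1$ be the length of the latter. Put $\bm\ell=\x_i(T_j)-\x_j(T_j)$, so that $|\bm\ell|\ge1/2$. World line $i$ is timelike, and therefore
\[
|\bm\ell+r\n_0|\le r,\qquad|\bm\ell-r_1\n_1|\le r_1 .
\]
These give $\n_0\cdot\bm\ell\le-|\bm\ell|^2/(2r)$ and $\n_1\cdot\bm\ell\ge0$. Hence $|\n_1-\n_0|\ge1/5$.

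The Lemma also gives $\gamma_j(1-\n_1\cdot\vv_j)=p\le2$ at time $T_j$. For a unit vector $\n$, the number $1-\n\cdot\vv$ is at least $|\n-\vv|^2/2$ and at least $1/(2\gamma^2)$. If $\gamma_j\ge400$, then $|\n_1-\vv_j|\le1/10$, and so $1-\n_0\cdot\vv_j\ge1/200$. If $\gamma_j<400$, then $1-\n_0\cdot\vv_j>1/320000$. In both cases the rung from $z_i(T)$ has
\[
A^0=\frac1{r(1-\n_0\cdot\vv_j)}<10^6 .
\]
All inequalities in $H(T)$ are thus strict at $t=T$. By continuity this contradicts the choice of $T$.

We may therefore assume $S\le T_2$. Then $S-T\le|\x_2(S)-\x_1(T)|\le1+C\delta$. If $T_1<S$, the Lemma gives $T_1-T\ge1-C\delta$, so particle 1 moves by at most $C\delta$ during $[T_1,S]$ as well. The Claim follows.

For (a), take $\delta$ to be a small fixed constant and $S=T^*$. The Claim shows that (i) fails on some rung with $r\ge1/4$. There $R\cdot u_j=h^{-1/2}<g^2/\delta$, while $R\cdot u_j\ge r/(2\gamma_j)$. Since $2g\sim\theta^2$, this proves (a).

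For (b), let $t_*>T$ be the first time at which a speed equals $1/2$. Take $\delta=C\theta$ and $S=\min(t_*,T^*)$, so that (ii) holds. The Claim gives $S=t_*$ and displacements $O(\theta)$ during $[T,t_*]$. The circular orbit also moves by $O(\theta)$ in this time, and (\ref{small}) covers $t\le T$. \hfill$\square$

\medskip\noindent4. \emph{Proof of Theorem 3.} We follow the generated solution until it violates Theorem 2(b). Constants may now depend on $M$. Put
\[
\Lambda=\theta^{-1/(2M+4)},\qquad a=1/\Lambda,\qquad\varepsilon_0=\Lambda^{-2M-3}=\theta\Lambda .
\]
Let $\eta$ be the right side of (\ref{gap}) minus 2. Then $e^{-\eta}\le Cg$, $\eta\to\infty$ and $a\eta\to0$ as $\theta\to0$.

The quantity $\sum_{l<M}\Lambda^{-l}|\psi^{(l)}(t)|$ tends to zero in the past and is unbounded in the future. By a time shift and a rotation, we arrange that it equals $\varepsilon_0$ at $t=0$. Write $\psi=\varepsilon_0\phi$, and let $X_n$ be the terms generated by $\phi$.

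In the variable $\Lambda t$, the function $\phi$ solves a constant-coefficient equation of order $M$, with roots in the unit disc and initial data of size 1. By compactness,
\begin{equation}\label{lower}
\max_{-3/\Lambda\le t\le-2/\Lambda}|\phi(t)|\ge c>0 .
\end{equation}
Expanding $\phi$ in the divided differences of $e^{\lambda\tau}$ at its exponents, we also get
\[
|\phi^{(l)}(\tau)|\le C\Lambda^l(1+\Lambda|\tau|)^{M-1}\max_\lambda|e^{\lambda\tau}|\le C\Lambda^{M-1+l}e^{\eta\re\tau}
\]
on $S_0$, for $l\le2$. By the construction of $X_1$,
\[
|X_1|+|\Xi[X_1]|/g\le C\Lambda^{M+1}e^{\eta\re\tau}.
\]

The circular accelerations are $O(g)$. By section 2.1, $F$ and $G$ are therefore holomorphic and bounded on a fixed ball of the variables $(W,\Xi/g)$, uniformly in small $\theta$. We repeat the argument of Appendix B in these variables, with $N=2$, $T=0$ and $|\varepsilon|<2\varepsilon_0$. Estimate (\ref{cauchy}) becomes
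\[
\|\Xi[Z]\|/g\le C\Lambda^2g\|Z\|\le C\|Z\| .
\]
The Lipschitz constant is $O(1/\eta)$, the residual has norm at most $C\Lambda^{2M+2}$, and all arguments remain $o(1)$. So the fixed point exists on the whole of $S_0$. As before, its Taylor coefficients are the $X_n$. Here they are unique, so the time shift has not changed the generated solution.

At $\varepsilon=\varepsilon_0$ the generated solution thus extends to $S_0$, with
\[
X=\varepsilon_0X_1+Z,\qquad|Z|\le C\varepsilon_0^2\Lambda^{2M+2}=C\varepsilon_0/\Lambda .
\]
For real $\tau\le-1/\Lambda$, Cauchy's estimate gives $|\dot Z|\le C\varepsilon_0\Lambda$. Both speeds are therefore $o(1)$ in this range, and $t_i(\tau)=\tau+o(1/\Lambda)$. The displacement from the circular orbit at equal time is
\[
\varepsilon_0U(\theta\tau)\bm\phi_i(\tau)+O(\varepsilon_0/\Lambda).
\]
By (\ref{lower}), it reaches $c\varepsilon_0/2=c\theta\Lambda/2$ while both speeds are still below $1/2$.

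A complete solution containing the generated one would satisfy (\ref{past}). By uniqueness of continuation (section 2.1), it would contain this extension too. Since $\Lambda\to\infty$ as $\theta\to0$, this contradicts Theorem 2(b). \hfill$\square$

\paragraph{Note on the origin of the series method.}
Series of the form used in section 2.2 go back to Lyapunov \cite{Lyap}. Solving finitely many orders and contracting on the remainder, as in Appendix B, is the strategy of the parameterization method \cite{Param}, applied to unstable manifolds of delay equations in \cite{GM}. The form (\ref{sys}) is what makes these ideas applicable to 3D WF.

\end{document}
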